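\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Circ}{circ}

\title{A short classification of the self-adjoint\\ $6\times 6$ complex Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Beauchamp and Nicoara that the self-adjoint complex Hadamard matrices of order 6 form, up to equivalence, one explicit one-parameter family. A commutation relation forces the four $3\times 3$ blocks of such a matrix to be circulant, up to equivalence, and the classification then reduces to one quadratic equation.
\end{abstract}

\section{Introduction}

Write $\T$ for the unit circle. A \emph{complex Hadamard matrix} of order $n$ is a matrix $H\in M_n(\mathbb C)$ with entries in $\T$ and $HH^*=nI$. These matrices describe the orthogonal pairs of maximal abelian $*$-subalgebras of $M_n(\mathbb C)$, each such pair being unitarily conjugate to the diagonal algebra together with its conjugate by some $H/\sqrt n$ (\cite{Po},\cite{H}). Two matrices are called \emph{equivalent} if one is obtained from the other by permuting rows, permuting columns, and multiplying rows and columns by elements of $\T$.

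Haagerup settled the classification for $n\leq 5$ (\cite{H}). For $n=6$, Beauchamp and Nicoara determined all the self-adjoint examples (\cite{BN}, Theorem 2.1). Their proof examines six possible diagonals. Sz\"oll\H{o}si pointed out that a folklore trace argument disposes of five of them (\cite{Sz2}, Lemma 2.8 and the remark on its proof; \cite{Sz3}, Lemma 2.2.10), and this gives the shortest earlier proof known to us. It leaves the analysis of the sixth diagonal untouched: five arrangements of the entries, four additional matrices to be located in the family, two exceptional parameter conditions, and a study of the branches of a square root. The self-adjoint matrices also fall within the much broader classifications of \cite{K} and \cite{CT}, which we do not use.

In this paper we keep the trace argument and replace the rest. The trace splits $H$ into $3\times 3$ blocks, and $H^2=6I$ says that the upper right block intertwines the two diagonal blocks, up to sign. From this we deduce that $H$ is equivalent to a matrix
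$$\begin{pmatrix}A&B\\ B^*&-A\end{pmatrix},\qquad A=A^*,\quad A,B\text{ circulant}.$$
Such a matrix is Hadamard as soon as its first two rows are orthogonal. That condition leads to a quadratic equation, whose two roots are exchanged by $B\mapsto B^*$.

The closest earlier work is \cite{Sz1}. The block circulant form, its reduction to one equation, its dephased form and the symmetry between its blocks all appear there. So does the fact that every self-adjoint Hadamard matrix of order 6 has circulant blocks up to equivalence (\cite{Sz1}, Corollary 3.7), but as a \emph{consequence} of the classification. Our contribution is a direct proof of this fact (Lemma \ref{blocks}), which allows the implication to be reversed. Everything we need is proved below.

\section{The self-adjoint matrices of order 6}

We prove the theorem of \cite{BN} together with its converse. The square root in the statement may be given either of its values, for instance the principal one, provided that the same value is used in $x$ and $t$.

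\begin{thm}\label{main}
For $\arccos\frac{\sqrt3-1}{2}\leq|\theta|\leq\pi$, put
$$y=e^{i\theta},\qquad \rho=\sqrt2\sqrt{1+2y+2y^3+y^4},$$
\begin{equation}\label{formulas}
x=\frac{(1+y)^2-\rho}{1+2y-y^2},\quad
t=\frac{(1+y)^2-\rho}{-1+2y+y^2},\quad
z=\frac{1+2y-y^2}{y(-1+2y+y^2)},
\end{equation}
and let $H(\theta)$ be the matrix
\begin{equation}\label{pattern}
\begin{pmatrix}
1&1&1&1&1&1\\
1&-1&\bar x&-y&-\bar x&y\\
1&x&-1&t&-t&-x\\
1&-\bar y&\bar t&-1&\bar y&-\bar t\\
1&-x&-\bar t&y&1&\bar z\\
1&\bar y&-\bar x&-t&z&1
\end{pmatrix}.
\end{equation}
Every self-adjoint complex Hadamard matrix of order 6 is equivalent to some $H(\theta)$. Conversely, every $H(\theta)$ is a self-adjoint complex Hadamard matrix.
\end{thm}

\noindent Let $S$ be the $3\times3$ permutation matrix with $S_{12}=S_{23}=S_{31}=1$. The \emph{circulants} $\Circ(b,c,d)=bI+cS+dS^2$ are exactly the matrices commuting with $S$. For $a\in\T$ put $C_a=aS+\bar aS^2$. Since $S^3=I$, we have $C_a^2=2I+\bar a^2S+a^2S^2$ and
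\begin{align}
C_a^3-3C_a&=(a^3+\bar a^3)I,\label{cubic}\\
a^2C_a-\bar a(C_a^2-2I)&=(a^3-\bar a^3)S.\label{shift}
\end{align}

\noindent We begin with two elementary facts about $3\times3$ matrices.

\begin{lem}\label{triangle}
Let $X\in M_3(\mathbb C)$ be self-adjoint, with zero diagonal and all other entries in $\T$, and put $\tau(X)=X_{12}X_{23}X_{31}$. For every cube root $a$ of $\tau(X)$ there is a diagonal unitary $U$ with $UXU^*=C_a$. Consequently,
$$X^3-3X=2\operatorname{Re}\tau(X)\,I.$$
\end{lem}

\begin{proof}
Take $U=\operatorname{diag}(1,\bar aX_{12},a\overline{X_{31}})$. The entries $(1,2)$, $(2,3)$, $(3,1)$ of $UXU^*$ are $a$, $\bar a^2\tau(X)=a$, $a$. The last assertion follows from (\ref{cubic}).
\end{proof}

\begin{lem}\label{latin}
Let $B\in M_3(\mathbb C)$ have entries in $\T$, and suppose that all its row and column sums equal $s$, where $|s|\neq1$. Then $B$ becomes circulant after a permutation of its columns.
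\end{lem}

\begin{proof}
If $u,v\in\T$ and $u+v\neq0$, then $uv=(u+v)/(\bar u+\bar v)$, so the sum determines the unordered pair. (This is a form of the standard fact on four unimodular numbers with sum zero, also used in \cite{BN}.) Row $k$ and column $l$ share the entry $B_{kl}$, and the other two entries of each have sum $s-B_{kl}\neq0$. Hence all rows and columns consist of the same three numbers, counted with multiplicity.

If the three numbers coincide, $B$ is circulant. Otherwise one of them, say $b$, occurs exactly once in each row and column, and we permute the columns to put it on the diagonal. Let $(b,c,d)$ be the resulting first row. Columns 2 and 3 give $B_{32}=d$ and $B_{23}=c$, and then rows 2 and 3 give $B_{21}=d$ and $B_{31}=c$.
\end{proof}

\noindent For $a,b,c,d\in\T$, let $A=I+C_a$ and $B=\Circ(b,c,d)$, and define
$$M(a;b,c,d)=\begin{pmatrix}A&B\\ B^*&-A\end{pmatrix}=
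\begin{pmatrix}
1&a&\bar a&b&c&d\\
\bar a&1&a&d&b&c\\
a&\bar a&1&c&d&b\\
\bar b&\bar d&\bar c&-1&-a&-\bar a\\
\bar c&\bar b&\bar d&-\bar a&-1&-a\\
\bar d&\bar c&\bar b&-a&-\bar a&-1
\end{pmatrix}.$$
The next lemma is the main step.

\begin{lem}\label{blocks}
Every self-adjoint complex Hadamard matrix $H$ of order 6 is equivalent to some $M(a;b,c,d)$.
\end{lem}

\begin{proof}
Since $H^2=6I$, the eigenvalues of $H$ are $\pm\sqrt6$, so its trace lies in $\sqrt6\,\mathbb Z$. The diagonal entries are $\pm1$, so the trace is also an integer. It is therefore zero, and after a simultaneous permutation of rows and columns
$$H=\begin{pmatrix}I+X&B\\ B^*&-I-Y\end{pmatrix},$$
with $X,Y$ as in Lemma \ref{triangle}. The two upper blocks of $H^2=6I$ read
\begin{equation}\label{square}
(I+X)^2+BB^*=6I,\qquad XB=BY.
\end{equation}
This form of $H$, and with it (\ref{square}), is preserved when we conjugate $H$ by a diagonal unitary or by a permutation of the last three indices.

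From $XB=BY$ we get $(X^3-3X)B=B(Y^3-3Y)$. As $B\neq0$, Lemma \ref{triangle} shows that $\tau(X)$ and $\tau(Y)$ have the same real part, so they are equal or conjugate. Exchanging the last two indices conjugates $\tau(Y)$, so we may assume that $\tau(X)=\tau(Y)=\tau$. Choose a cube root $a$ of $\tau$, taking $a$ real if $\tau$ is real. By Lemma \ref{triangle} we may further assume that $X=Y=C_a$. Now $B$ commutes with $C_a$, and it remains to make $B$ circulant.

If $\tau$ is not real, (\ref{shift}) expresses $S$ as a polynomial in $C_a$. Thus $B$ commutes with $S$ and is circulant.

If $\tau$ is real, then $a=\pm1$ and $C_a=a(J-I)$, where $J$ is the all-ones matrix. The relation $BJ=JB$ says that all row and column sums of $B$ have a common value $s$. Applying the first equation of (\ref{square}) to the all-ones vector gives $(1+2a)^2+|s|^2=6$, whence $|s|\neq1$. By Lemma \ref{latin}, a permutation of the last three indices makes $B$ circulant, and it leaves $Y=a(J-I)$ unchanged.
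\end{proof}

\noindent We now pass to the coordinates of Theorem \ref{main}. Define the \emph{parameters} of $M(a;b,c,d)$ to be
\begin{equation}\label{param}
x=-ab\bar c,\qquad y=ac\bar d,\qquad t=-\bar ab\bar d,\qquad z=\bar a^3=\frac{t}{xy}.
\end{equation}

\begin{lem}\label{dephase}
The matrix $M=M(a;b,c,d)$ is equivalent to the matrix (\ref{pattern}) formed with its parameters. It is Hadamard if and only if
\begin{equation}\label{E}
x+\bar t-xy\bar t=2+y.
\end{equation}
\end{lem}

\begin{proof}
For each $k$, multiply row $k$ by $M_{1k}$ and column $k$ by $\overline{M_{1k}}$. The result is
$$\begin{pmatrix}
1&1&1&1&1&1\\
1&1&\bar z&-\bar t&-x&y\\
1&z&1&-\bar x&\bar y&-t\\
1&-t&-x&-1&x&t\\
1&-\bar x&y&\bar x&-1&-y\\
1&\bar y&-\bar t&\bar t&-\bar y&-1
\end{pmatrix}.$$
Listing its rows and columns in the order $1,5,4,6,2,3$ gives (\ref{pattern}).

Circulants commute, so $MM^*$ is block diagonal with both blocks equal to $A^2+BB^*$, a self-adjoint circulant with diagonal entries 6. Hence $M$ is Hadamard exactly when its first two rows are orthogonal. By the matrix above this means $2+\bar z-\bar t-x+y=0$, which is (\ref{E}) because $\bar z=xy\bar t$.
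\end{proof}

\begin{lem}\label{quadratic}
Let $y=e^{i\theta}$, $\alpha=1+2y-y^2$, $\beta=-1+2y+y^2$, and
$$Q(\lambda)=\alpha\lambda^2-2(1+y)^2\lambda+\beta.$$

\noindent\textbf{(a).} We have $\alpha\beta\neq0$, and both roots of $Q$ lie in $\T$ if and only if $\cos\theta\leq\frac{\sqrt3-1}{2}$.

\noindent\textbf{(b).} Numbers $x,t\in\T$ satisfy (\ref{E}) if and only if $Q(\lambda)=\alpha(\lambda-x)(\lambda-\bar t)$.
\end{lem}

\begin{proof}
(a). Put $w=1+i\sin\theta\neq0$. Then $\alpha=2y\bar w$, $\beta=2yw$ and $(1+y)^2=2y(1+\cos\theta)$. The substitution $\mu=\bar w\lambda$ turns $Q(\lambda)=0$ into
$$\mu^2-2(1+\cos\theta)\mu+|w|^2=0.$$
This equation has real coefficients, so both roots have modulus $|w|$ exactly when its discriminant is at most zero. The condition is $(1+\cos\theta)^2\leq1+\sin^2\theta$, that is, $2\cos^2\theta+2\cos\theta-1\leq0$, that is, $\cos\theta\leq\frac{\sqrt3-1}{2}$.

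(b). Put $\sigma=x+\bar t$ and $p=x\bar t$, so that $p\bar\sigma=\sigma$. Equation (\ref{E}), and its complex conjugate multiplied by $p$, are
$$\sigma-yp=2+y,\qquad \sigma-(2+\bar y)p=\bar y.$$
This linear system has the unique solution $p=\beta/\alpha$, $\sigma=2(1+y)^2/\alpha$. These two equalities say precisely that $Q(\lambda)=\alpha(\lambda-x)(\lambda-\bar t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $(1+y)^4-\alpha\beta=2(1+2y+2y^3+y^4)=\rho^2$, the number $x_0=((1+y)^2-\rho)/\alpha$ is a root of $Q$. The formulas (\ref{formulas}) can be written as
\begin{equation}\label{short}
x=x_0,\qquad t=\frac{\alpha}{\beta}\,x,\qquad z=\frac{t}{xy}.
\end{equation}

Let $H$ be a self-adjoint Hadamard matrix of order 6. By Lemma \ref{blocks} we may assume that $H=M(a;b,c,d)$. Let $x,y,t,z$ be its parameters, and write $y=e^{i\theta}$ with $|\theta|\leq\pi$. By Lemmas \ref{dephase} and \ref{quadratic}, $x$ and $\bar t$ are the two roots of $Q$, and $\theta$ lies in the required range. The identity
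$$\begin{pmatrix}0&I\\-I&0\end{pmatrix}
\begin{pmatrix}A&B\\ B^*&-A\end{pmatrix}
\begin{pmatrix}0&I\\-I&0\end{pmatrix}=
\begin{pmatrix}A&B^*\\ B&-A\end{pmatrix}$$
shows that $H$ is equivalent to $M(a;\bar b,\bar d,\bar c)$. By (\ref{param}), this replacement fixes $y$ and exchanges $x$ with $\bar t$. We may therefore assume that $x=x_0$. The product of the roots is $x\bar t=\beta/\alpha$, so (\ref{short}) holds, and $H$ is equivalent to $H(\theta)$ by Lemma \ref{dephase}.

Conversely, take $\theta$ in the given range and define $x,t,z$ by (\ref{short}). Then $x$ and $1/t$ are the two roots of $Q$. By Lemma \ref{quadratic}, $x,t\in\T$ and (\ref{E}) holds. Choose $a$ with $a^3=\bar z$. The matrix $M(a;1,-a\bar x,-\bar a\bar t)$ has parameters $x,y,t,z$, so by Lemma \ref{dephase} it is Hadamard and equivalent to $H(\theta)$. Thus $H(\theta)$ is Hadamard, and it is visibly self-adjoint.
\end{proof}

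\begin{obs}
The family meets a continuum of equivalence classes. Indeed, Haagerup's finite set of products $h_{jk}h_{lm}\bar h_{jm}\bar h_{lk}$ depends only on the class of the matrix $(h_{jk})$ (\cite{H}). For $H(\theta)$ this set contains $e^{i\theta}$, so each class arises from only finitely many $\theta$.
\end{obs}

\end{document}
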